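\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{times}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Vanishing viscosity for helical flows]{A short proof of the vanishing viscosity limit for helical flows with small swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

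\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jiu, Lopes Filho, Niu and Nussenzveig Lopes on helical solutions of the 3D Navier-Stokes equations in the whole space. If the initial velocities converge in $H^1$ and their helical swirl is $\mathcal{O}(\nu)$ in $L^2$, then a subsequence of the solutions converges to a swirl-free weak solution of the Euler equations. The proof rests on one linear Gronwall inequality for two scalars: the component of the vorticity along the symmetry lines, and the swirl divided by $\nu$. The convergence we obtain is in $L^2$, globally in space and uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of viscosity $\nu>0$ filling $\real^3$ has a velocity $\bu^\nu$ and a pressure $p^\nu$ which obey the Navier-Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\bu^\nu+\bu^\nu\cdot\nabla\bu^\nu+\nabla p^\nu=\nu\Delta\bu^\nu,\\[1mm]
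\dv\bu^\nu=0,\qquad \bu^\nu|_{t=0}=\bu_0^\nu.
\end{array}
\right.
\end{equation}
The vanishing viscosity problem asks whether, as $\nu\to0$, these flows approach a solution of the Euler equations
\begin{equation}\label{Euler}
\left\{
\begin{array}{l}
\partial_t\bu^0+\bu^0\cdot\nabla\bu^0+\nabla p^0=0,\\[1mm]
\dv\bu^0=0,\qquad \bu^0|_{t=0}=\bu_0.
\end{array}
\right.
\end{equation}

The main obstacle is vortex stretching, which symmetry can sometimes remove. For axisymmetric flows without swirl, Ladyzhenskaya \cite{Lady} and Ukhovskii and Yudovich \cite{UY} obtained global estimates from the azimuthal vorticity divided by the distance to the axis. For the inviscid limit of axisymmetric flows with small swirl outside a cylinder, see Liu and Zhao \cite{LZ}.

We consider helical flows, that is, flows invariant under the screw motions generated by $\bxi=(y,-x,1)$. Mahalov, Titi and Leibovich \cite{MTL} proved that viscous helical flows in a pipe are globally regular, by means of a Ladyzhenskaya inequality with two-dimensional exponents. The inviscid theory assumes that the \emph{helical swirl} $\eta=\bu\cdot\bxi$ vanishes. It is due to Dutrifoy \cite{D} and Ettinger and Titi \cite{ET} for bounded cross-sections. The whole space is treated in \cite{BLL,JLN,GZ}, and the exterior of a cylinder in \cite{DLN}.

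Viscosity creates helical swirl, so the inviscid estimates do not carry over to \eqref{NS}. Nevertheless, Jiu, Lopes Filho, Niu and Nussenzveig Lopes \cite{JLNN} proved that the vanishing viscosity limit holds if the initial swirl is $\mathcal{O}(\nu)$ in $L^2$. Theirs is the only proof we know. They derive an evolution equation for the swirl-free part $\bU$ of the velocity, and from it an equation for $(\curl\bU)_3$ with seven groups of source terms. They close the estimates with two successive bounds for the swirl, a weighted div-curl inequality, and a second-order differential inequality.

The purpose of this paper is to give a simpler proof. Let $\bom=\curl\bu$, and consider the two scalars
\[
\Omega=\frac{\bom\cdot\bxi}{|\bxi|^2},\qquad \zeta=\frac{\eta}{\nu}.
\]
The equation for $\Omega$ follows from the vorticity equation by the quotient rule. It has a single nonlinear source term, bounded pointwise by $2\nu|\bu||\nabla\zeta|$. As a result, $E=\|\Omega\|_{L^2}^2+\|\zeta\|_{L^2}^2$ satisfies the \emph{linear} inequality
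\begin{equation}\label{intro}
E'\le C\bigl(1+\nu\|\bu\|_{L^4}^4\bigr)E+C\nu\|\nabla\bu\|_{L^2}^2 .
\end{equation}
The energy identity bounds the time integrals of both coefficients, uniformly in $\nu$. Thus one application of Gronwall's lemma controls vorticity and swirl together. No equation for $\bU$ is needed, and the velocity is never estimated in terms of the vorticity in the course of this argument.

Several ingredients have earlier sources. The scalar $\Omega$ is the helical counterpart of the quantity used in \cite{Lady,UY}, and the components of velocity and vorticity along $\bxi$ are familiar unknowns in computations of helical flows; see \cite{DRD}. It differs from the scalar of \cite{JLNN} only by $2\eta/|\bxi|^4$. From \cite{JLNN} we take the swirl equation, the idea of absorbing the nonlinear terms into the dissipation through Ladyzhenskaya's inequality, and the field $\bU$, which we use only for compactness. All of these are derived below, and no result of \cite{JLNN} is assumed.

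The theorem also asserts that the limit is continuous in time with values in $L^2$. In the arXiv version of \cite{JLNN} this is inferred from a uniform bound in $C^0(0,T;L^2)$, which does not by itself prevent energy from escaping to infinity. We prove it with a tail estimate in the manner of Leray \cite{L}. That estimate also makes the convergence global in space.

Section 2 contains two facts about helical fields and the statement of the theorem. Section 3 recalls why helical solutions of \eqref{NS} are global. In Section 4 we prove \eqref{intro} and pass to the limit.

\section{Preliminaries and main result}

For $\theta\in\real$ and $\bx=(x,y,z)$, put
\[
R_\theta\bx=(x\cos\theta+y\sin\theta,\,-x\sin\theta+y\cos\theta,\,z),\qquad
S_\theta\bx=R_\theta\bx+(0,0,\theta).
\]
A function $f$ is \emph{helical} if $f\circ S_\theta=f$ for all $\theta$. A vector field $\bv$ is \emph{helical} if $\bv\circ S_\theta=R_\theta\bv$ for all $\theta$. Both are then $2\pi$-periodic in $z$, so we work on $\cD=\real^2\times(\real/2\pi\mathbb{Z})$. Function spaces and integrals are over $\cD$ unless otherwise indicated; in particular, $H^1$ is the space $H^1_{per}(\cD)$ of \cite{JLNN}. We write $\|\cdot\|$ for the $L^2$ norm and sum over repeated indices.

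Set
\[
\bxi=(y,-x,1),\qquad \ba=\frac{\bxi}{|\bxi|^2},\qquad J\bv=(v_2,-v_1,0).
\]
The matrix $J$ is antisymmetric, and $\bv\cdot\nabla\bxi=J\bv$ for every $\bv$. The fields $\bxi$ and $\ba$ are helical and divergence free, $\curl\bxi=(0,0,-2)$, and $\curl\ba=-2\bxi/|\bxi|^4$. Since $|\bxi|^2=1+x^2+y^2$, we have $|\ba|=|\bxi|^{-1}\le1$, and all derivatives of $\ba$ and of $|\bxi|^{-1}$ are bounded. Differentiating the definitions at $\theta=0$ gives
\begin{equation}\label{hel}
\bxi\cdot\nabla f=0,\qquad \bxi\cdot\nabla\bv=J\bv
\end{equation}
for helical $f$ and $\bv$. Curls and scalar products of helical fields are helical, because $S_\theta$ is a rigid motion.

\begin{lem}\label{lem:curl}
Let $\bv\in H^1$ be a helical vector field, and set $\eta=\bv\cdot\bxi$, $\bom=\curl\bv$ and $\Omega=\bom\cdot\ba$. Then
\begin{equation}\label{split}
\nabla\eta=\bxi\times\bom,\qquad \bom=\Omega\,\bxi+\nabla\eta\times\ba.
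\end{equation}
\end{lem}

\begin{proof}
By the antisymmetry of $J$ and \eqref{hel},
\[
\partial_i\eta=\bxi\cdot\partial_i\bv-(J\bv)_i=\bxi\cdot\partial_i\bv-\bxi\cdot\nabla v_i=(\bxi\times\bom)_i.
\]
Hence $\nabla\eta\times\ba=(\bxi\cdot\ba)\bom-(\bom\cdot\ba)\bxi=\bom-\Omega\,\bxi$.
\end{proof}

The next lemma is the observation, going back to \cite{MTL}, that planar inequalities hold for helical functions.

\begin{lem}\label{lem:GN}
If $f\in W^{1,1}$ is a helical function, then
\begin{equation}\label{GN}
\|f\|\le C\|\nabla f\|_{L^1}.
\end{equation}
If $v\in H^1$ is scalar, vector or matrix valued and $|v|$ is helical, then
\begin{equation}\label{Lad}
\|v\|_{L^4}^2\le C\|v\|\,\|\nabla v\|.
\end{equation}
\end{lem}

\begin{proof}
The slices $f(\cdot,z)$ are rotations of one another. So, by the Gagliardo-Nirenberg inequality in the plane,
\[
(2\pi)^{-1/2}\|f\|=\|f(\cdot,z)\|_{L^2(\real^2)}\le C\|\nabla f(\cdot,z)\|_{L^1(\real^2)}
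\]
for almost every $z$. Integration in $z$ gives \eqref{GN}, and the choice $f=|v|^2$ gives \eqref{Lad}.
\end{proof}

We use the same notion of weak solution as \cite{JLNN}.

\begin{defn}\label{def:weak}
A field $\bu\in C([0,T];L^2)\cap L^\infty(0,T;H^1_{loc})$ is a \emph{helical weak solution} of \eqref{Euler} with initial velocity $\bu_0$ if $\bu(t)$ is helical and divergence free for every $t$, and
\begin{equation}\label{weak}
\int_0^T\!\!\int\bigl(\partial_t\Phi+\bu\cdot\nabla\Phi\bigr)\cdot\bu\,d\bx\,dt+\int\Phi(0)\cdot\bu_0\,d\bx=0
\end{equation}
for all divergence free $\Phi\in C_c^\infty([0,T)\times\cD)$.
\end{defn}

The following is the main theorem of \cite{JLNN}, with a stronger mode of convergence.

\begin{thm}\label{thm:main}
Let $\bu_0$ and $\bu_0^\nu$, $\nu>0$, be divergence free helical vector fields in $H^1$, with $\bu_0\cdot\bxi=0$. Suppose that
\begin{enumerate}
\item $\bu_0^\nu\to\bu_0$ in $H^1$ as $\nu\to0$;
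\item $\|\bu_0^\nu\cdot\bxi\|\le C\nu$, with $C$ independent of $\nu$.
\end{enumerate}
Let $T>0$, and let $\bu^\nu$ be the strong solution of \eqref{NS}. Then every sequence of viscosities tending to zero has a subsequence along which
\[
\bu^\nu\to\bu^0\quad\text{in } C([0,T];L^2),
\]
and hence in $L^2(0,T;L^2_{loc})$. The limit $\bu^0$ is a helical weak solution of \eqref{Euler} with initial velocity $\bu_0$, and $\bu^0(t)\cdot\bxi=0$ for all $t\in[0,T]$.
\end{thm}

\section{Global strong solutions with helical symmetry}

Theorem \ref{thm:main} presupposes that the strong solution is global. For completeness we recall the argument of \cite{MTL}, which applies in $\cD$; see also \cite[Section 3]{JLNN}.

We take for granted the classical local theory \cite{FK,RRS}, which is the same in $\cD$ as in $\real^3$ or in the torus. For divergence free $\bu_0^\nu\in H^1$, problem \eqref{NS} has a unique maximal strong solution
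\[
\bu\in C([0,T^*);H^1)\cap L^2_{loc}([0,T^*);H^2).
\]
This solution belongs to $C^\infty((0,T^*);H^m)$ for every $m$, and $\|\nabla\bu(t)\|$ is unbounded if $T^*<\infty$. The pressure is the unique $L^2$ solution of $-\Delta p=\partial_i\partial_j(u_iu_j)$. That is,
\begin{equation}\label{pressure}
p=T_{ij}(u_iu_j),
\end{equation}
where $T_{ij}$ is the Fourier multiplier with symbol $-k_ik_j/|k|^2$, $k\in\real^2\times\mathbb{Z}$.

\begin{lem}\label{lem:NS}
If $\bu_0^\nu\in H^1$ is divergence free and helical, then $\bu$ and $p$ are helical, $T^*=\infty$, and for all $t\ge0$
\begin{equation}\label{energy}
\|\bu(t)\|^2+2\nu\int_0^t\|\nabla\bu\|^2\,ds=\|\bu_0^\nu\|^2,\qquad
\nu\int_0^t\|\bu\|_{L^4}^4\,ds\le C\|\bu_0^\nu\|^4 .
\end{equation}
\end{lem}

\begin{proof}
The equations are invariant under rigid motions, so uniqueness implies that $\bu$, and then $p$, are helical. The first relation in \eqref{energy} is the energy identity, and the second follows from it by \eqref{Lad}. The function $|\nabla\bu|$ is helical, so \eqref{Lad} also applies to $\nabla\bu$. Testing \eqref{NS} with $-\Delta\bu$, we get
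\begin{align*}
\frac12\frac{d}{dt}\|\nabla\bu\|^2+\nu\|\Delta\bu\|^2
&\le C\|\bu\|_{L^4}\|\nabla\bu\|^{1/2}\|\Delta\bu\|^{3/2}\\
&\le\nu\|\Delta\bu\|^2+C\nu^{-3}\|\bu\|_{L^4}^4\|\nabla\bu\|^2.
\end{align*}
By \eqref{energy} and Gronwall's lemma, $\|\nabla\bu\|$ stays bounded. Hence $T^*=\infty$.
\end{proof}

\section{Proof of the main result}

By the hypotheses of Theorem \ref{thm:main}, there is a constant $M$ such that
\begin{equation}\label{data}
\|\bu_0^\nu\|_{H^1}\le M,\qquad \|\bu_0^\nu\cdot\bxi\|\le M\nu
\end{equation}
for all sufficiently small $\nu\le1$. We consider only such $\nu$, and from now on $C$ denotes constants depending only on $M$ and $T$. We drop the superscript $\nu$ until the passage to the limit, and write
\[
\bom=\curl\bu,\qquad \eta=\bu\cdot\bxi,\qquad \Omega=\bom\cdot\ba,\qquad D_t=\partial_t+\bu\cdot\nabla.
\]

\begin{lem}\label{lem:eqs}
For $t>0$,
\begin{align}
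D_t\eta&=\nu\Delta\eta+2\nu\omega_3,\label{eta}\\
D_t\Omega&=\nu\,\ba\cdot\Delta\bom+2|\bxi|^{-2}(\nabla\eta\times\ba)\cdot J\bu.\label{Omega}
\end{align}
\end{lem}

\begin{proof}
We have $D_t\bxi=J\bu$, $\bu\cdot J\bu=0$ and $\bxi\cdot\nabla p=0$. Therefore $D_t\eta=\nu\,\bxi\cdot\Delta\bu$. On the other hand, \eqref{split} gives $\Delta\eta=\dv(\bxi\times\bom)=-2\omega_3+\bxi\cdot\Delta\bu$. This proves \eqref{eta}.

By \eqref{split}, $\bom\cdot\nabla\eta=0$, so that
\[
\bxi\cdot(\bom\cdot\nabla\bu)=\bom\cdot\nabla\eta-\bu\cdot J\bom=\bom\cdot J\bu.
\]
The vorticity equation $D_t\bom=\bom\cdot\nabla\bu+\nu\Delta\bom$ and the identity $D_t\bxi=J\bu$ then give
\[
D_t(\bom\cdot\bxi)=2\,\bom\cdot J\bu+\nu\,\bxi\cdot\Delta\bom,\qquad
D_t|\bxi|^2=2\,\bxi\cdot J\bu.
\]
By the quotient rule, $D_t\Omega=\nu\,\ba\cdot\Delta\bom+2|\bxi|^{-2}(\bom-\Omega\,\bxi)\cdot J\bu$. In view of \eqref{split}, this is \eqref{Omega}.
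\end{proof}

We come to the main estimate.

\begin{lem}\label{lem:key}
Under assumption \eqref{data},
\begin{equation}\label{key}
\sup_{0\le t\le T}\Bigl(\|\Omega(t)\|^2+\frac{\|\eta(t)\|^2}{\nu^2}\Bigr)+\frac1\nu\int_0^T\|\nabla\eta\|^2\,dt\le C.
\end{equation}
\end{lem}

\begin{proof}
Since $\bxi$ is unbounded, we first check that the norms of $\eta$ are finite for fixed $\nu$. Let $\phi=e^{-\delta|\bxi|}$ with $0<\delta\le1$, so that $|\nabla\phi|\le\phi\le1$. Testing \eqref{eta} with $\phi^2\eta$ gives
\[
\frac{d}{dt}\|\phi\eta\|^2+\nu\|\phi\nabla\eta\|^2\le\bigl(2\|\bu\|_{L^\infty}+6\nu\bigr)\|\phi\eta\|^2+2\nu\|\bom\|^2.
\]
As $\bu\in L^2(0,T;H^2)\subset L^2(0,T;L^\infty)$, we may apply Gronwall's lemma and let $\delta\to0$ to find $\eta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Then $\partial_t\eta\in L^2(0,T;H^{-1})$ by \eqref{eta}, so this equation may be tested with $\eta$ itself \cite[Chapter III, Lemma 1.2]{Tem}.

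Now put $\zeta=\eta/\nu$ and
\[
E=\|\Omega\|^2+\|\zeta\|^2,\qquad F=\|\nabla\Omega\|^2+\|\nabla\zeta\|^2.
\]
The third component of the second identity in \eqref{split} shows that $|\omega_3|\le|\Omega|+\nu|\nabla\zeta|$. Hence \eqref{eta} yields
\begin{equation}\label{e1}
\frac12\frac{d}{dt}\|\zeta\|^2+\nu\|\nabla\zeta\|^2=2\int\omega_3\,\zeta\,d\bx\le E+2\nu E^{1/2}F^{1/2}.
\end{equation}
Next we test \eqref{Omega} with $\Omega$. By the product rule,
\[
\ba\cdot\Delta\bom=\Delta\Omega-2\,\partial_j(\partial_j\ba\cdot\bom)+\Delta\ba\cdot\bom.
\]
The last term of \eqref{Omega} is at most $2\nu|\bu||\nabla\zeta|$ in absolute value. Using $|\Omega|\le|\bom|$, and then \eqref{Lad} for the helical function $\Omega$, we obtain
\begin{equation}\label{e2}
\begin{split}
\frac12\frac{d}{dt}\|\Omega\|^2+\nu\|\nabla\Omega\|^2
&\le C\nu\|\bom\|\bigl(\|\nabla\Omega\|+\|\bom\|\bigr)+2\nu\|\bu\|_{L^4}\|\Omega\|_{L^4}\|\nabla\zeta\|\\
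&\le C\nu\bigl(\|\bom\|F^{1/2}+\|\bom\|^2+\|\bu\|_{L^4}E^{1/4}F^{3/4}\bigr).
\end{split}
\end{equation}
Add \eqref{e1} and \eqref{e2}. Since $\nu\le1$ and $\|\bom\|=\|\nabla\bu\|$, Young's inequality gives
\[
E'+\nu F\le C\bigl(1+\nu\|\bu\|_{L^4}^4\bigr)E+C\nu\|\nabla\bu\|^2.
\]
By \eqref{energy}, the integrals of $\nu\|\bu\|_{L^4}^4$ and $\nu\|\nabla\bu\|^2$ over $(0,T)$ are at most $C$. By \eqref{data}, $E(0)\le2M^2$. Gronwall's lemma now gives \eqref{key}.
\end{proof}

To turn \eqref{key} into bounds for the velocity, let $\bU=\bu-\eta\,\ba$ be the part of $\bu$ orthogonal to $\bxi$, as in \cite{JLNN}. Then $|\bU|\le|\bu|$, and \eqref{split} gives
\[
\dv\bU=0,\qquad \curl\bU=\bigl(\Omega+2\eta|\bxi|^{-4}\bigr)\bxi.
\]
Apply the identity $\|\nabla\bv\|^2=\|\dv\bv\|^2+\|\curl\bv\|^2$ to $\bv=\bU/|\bxi|$. With \eqref{energy} and \eqref{key}, we find
\begin{equation}\label{U}
\bigl\|\bU(t)/|\bxi|\bigr\|_{H^1}\le C,\qquad \|\bu(t)-\bU(t)\|\le C\nu,\qquad 0\le t\le T.
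\end{equation}
Since $\bu=\bU+\eta\,\ba$, it follows that
\begin{equation}\label{gradu}
\int_0^T\bigl\||\bxi|^{-1}\nabla\bu\bigr\|^2\,dt\le C\int_0^T\bigl(1+\|\nabla\eta\|^2\bigr)\,dt\le C.
\end{equation}

These bounds suffice for convergence in $L^2_{loc}$. The next lemma serves only to make the convergence, and the continuity in time of the limit, global in space.

\begin{lem}\label{lem:tail}
Let $\chi_\eps=1-|\bxi|^{-\eps}$, where $0<\eps\le1$. For $0\le t\le T$,
\begin{equation}\label{tail}
\int\chi_\eps|\bu(t)|^2\,d\bx\le\int\chi_\eps|\bu_0^\nu|^2\,d\bx+C\eps.
\end{equation}
\end{lem}

\begin{proof}
Note that $|\nabla\chi_\eps|\le\eps/|\bxi|$. Let
\[
g=\bu\cdot\nabla\chi_\eps=\eps|\bxi|^{-\eps-2}(xu_1+yu_2),
\]
so that $\||\bxi|g\|\le C\eps$. Testing \eqref{NS} with $\chi_\eps\bu$, and using \eqref{pressure} and the symmetry of $T_{ij}$, we get
\begin{equation}\label{local}
\frac12\frac{d}{dt}\int\chi_\eps|\bu|^2\,d\bx
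\le\int\Bigl(\frac12|\bu|^2g+u_iu_j\,T_{ij}g\Bigr)d\bx+\nu\eps\|\bu\|\,\bigl\||\bxi|^{-1}\nabla\bu\bigr\|.
\end{equation}

The function $xu_1+yu_2$ is helical, so its mean in $z$ is a radial function of $(x,y)$. This mean vanishes, because $\bu$ has zero flux through every cylinder $x^2+y^2=\rho^2$. Thus $\widehat g(k)=0$ for $k_3=0$. For $|k_3|\ge1$, the symbol of $T_{ij}$ and its gradient in $(k_1,k_2)$ are uniformly bounded. By Plancherel's theorem, $\||\bxi|f\|^2$ is a constant multiple of $\sum_{k_3}\|\widehat f(\cdot,k_3)\|_{H^1(\real^2)}^2$ for any $f$. Therefore
\[
\bigl\||\bxi|\,T_{ij}g\bigr\|\le C\bigl\||\bxi|g\bigr\|\le C\eps.
\]
Moreover, by \eqref{GN},
\[
\bigl\||\bu|^2/|\bxi|\bigr\|\le C\bigl\|\nabla\bigl(|\bu|^2/|\bxi|\bigr)\bigr\|_{L^1}\le C\|\bu\|\Bigl(\|\bu\|+\bigl\||\bxi|^{-1}\nabla\bu\bigr\|\Bigr).
\]
By the Cauchy-Schwarz inequality, the right-hand side of \eqref{local} is thus at most $C\eps\bigl(1+\||\bxi|^{-1}\nabla\bu\|\bigr)$. Integrate in time and use \eqref{gradu}.
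\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu_n\to0$, and write $\bu^n$ and $\bU^n$ for the corresponding fields. We have $0\le\chi_\eps\le1$, $\chi_\eps\to0$ pointwise as $\eps\to0$, and $\chi_\eps\ge\frac12$ where $|\bxi|\ge2^{1/\eps}$. Since the initial velocities converge in $L^2$, the right-hand side of \eqref{tail} tends to zero with $\eps$, uniformly in $n$. Hence
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{n}\ \sup_{0\le t\le T}\int_{|\bxi|\ge R}|\bu^n(t)|^2\,d\bx=0.
\end{equation}

We claim that the set $\{\bu^n(t):n\ge1,\ 0\le t\le T\}$ has compact closure $K$ in $L^2$. Given a sequence in this set, we may assume that along it either $n$ is constant or $n\to\infty$. In the first case a convergent subsequence exists because $\bu^n\in C([0,T];L^2)$. In the second case, \eqref{U} and Rellich's theorem give a subsequence converging in $L^2_{loc}$, and by \eqref{tight} it converges in $L^2$. This proves the claim.

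By \eqref{NS}, \eqref{energy} and the embedding $L^1\subset H^{-2}$, the derivatives $\partial_t\bu^n$ are bounded in $L^\infty(0,T;H^{-3})$. Since $K$ is compact, the identity map from $(K,\|\cdot\|_{H^{-3}})$ to $(K,\|\cdot\|)$ is uniformly continuous. So the maps $\bu^n:[0,T]\to K$ are equicontinuous in $L^2$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];L^2)$ to a field $\bu^0$, which is helical and divergence free at each time.

Each $\bu^n$ satisfies \eqref{weak} with $\bu_0^{\nu_n}$ in place of $\bu_0$ and with the additional term $\nu_n\int_0^T\!\int\bu^n\cdot\Delta\Phi\,d\bx\,dt$. Letting $n\to\infty$, we obtain \eqref{weak} for $\bu^0$. Finally, \eqref{U} shows that $\bU^n(t)\to\bu^0(t)$ in $L^2$ for every $t$. Consequently $\bu^0(t)\cdot\bxi=0$ and $\|\bu^0(t)/|\bxi|\|_{H^1}\le C$ on $[0,T]$. In particular $\bu^0\in L^\infty(0,T;H^1_{loc})$, and $\bu^0$ is a helical weak solution without swirl.
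\end{proof}

\begin{rem}
Hypothesis (1) was used only through the boundedness of $\bu_0^\nu$ in $H^1$ and its convergence in $L^2$. The rate in hypothesis (2) was used only to bound $E(0)$.
\end{rem}

\end{document}
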